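\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{definition}
{\par\medskip\refstepcounter{theorem}\noindent{\bf Definition \thetheorem.}}{\par\medskip}
\newenvironment{remark}
{\par\medskip\refstepcounter{theorem}\noindent{\bf Remark \thetheorem.}}{\par\medskip}
\newenvironment{example}
{\par\medskip\refstepcounter{theorem}\noindent{\bf Example \thetheorem.}}{\par\medskip}
\newenvironment{proof}[1][Proof:]
{\par\noindent{\bf #1}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\bx}[1]{\mathbin{\Box_{#1}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\overline{\mathcal J}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
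\DeclareMathOperator{\Conf}{Conf}

\begin{document}
\begin{center}
{\bf\Large Iterated Monoidal Categories and Little Cubes: A Short Proof}

\vspace{.4cm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}
\noindent{\bf\large Introduction}

\vspace{.4cm}

Monoidal, braided monoidal and symmetric monoidal categories give rise, after group completion,
to single, double and infinite loop spaces. Balteanu, Fiedorowicz, Schw\"anzl and Vogt
\cite{BFSV} found a structure which does the same for $n$-fold loop spaces: $n$ monoidal
products, linked by interchange maps which need not be invertible. These $n$-fold monoidal
categories are the algebras over an operad $\M_n$, given by generators and relations. The main
theorem of \cite{BFSV} says that the nerve of $\M_n$ is equivalent to the little $n$-cubes
operad $\C_n$, and that the much smaller Milgram preoperad inside $\M_n$ has the same homotopy
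type.

The theorem presents two difficulties. The first is coherence: one must show that each category
$\M_n(k)$ is a certain explicit poset. This takes all of Section 4 of \cite{BFSV}, a double
induction with many cases concerning shuffles and irreducible morphisms. Cohen \cite{Co}
reproved the uniqueness of morphisms by rewriting, using the existence criterion of \cite{BFSV}.
The second difficulty is to compare the poset with $\C_n(k)$. In \cite{BFSV} this is done by
means of a diagram $F$ of contractible spaces of cubes, which is asserted to be Reedy cofibrant.
Schlichtkrull \cite{Sch} showed that it is not, and that the treatment of $\M_n$ in \cite{BM}
has the same gap. He proved by another route that $\M_n$ is equivalent to $\C_n$. Taking coherence from
\cite{BFSV}, he compares $\M_n$ with the extended complete graph operad, using Thomason's
homotopy colimit theorem and an algorithm for collapsing a simplicial complex, and then uses
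the comparison of that operad with $\C_n$ from \cite{BFV}. His argument also yields cofinality
statements, which we do not consider here.

In this paper we prove the whole theorem from the axioms, coherence included, for the original
diagram $F$ and the original chain of maps. Each difficulty is removed by one observation.
For coherence, we construct a canonical morphism which cuts a word in two, and check on
generators that it is natural. That check consists of the axioms themselves. It follows that
every morphism into a product is the cut followed by a product of smaller morphisms, so
existence and uniqueness come from a single induction. For the comparison, we replace each cube
by its center separately in each space $F(A)$. This maps $F$ to a diagram of contractible
\emph{open} sets of point configurations, whose homotopy colimit is easily found. No cofibrancy
property of $F$ and no complete graph operad is needed, and the statement about the Milgram
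preoperad comes out of the same computation. Beyond elementary topology, the proof quotes only
two textbook facts on homotopy colimits.

The geometric ingredients have a history. In particular, centers and open sets of configurations
were used for the complete graph operad by Beuckelmann and Moerdijk \cite{BM}. Remarks
\ref{credit:coherence} and \ref{credit:cubes} say what is borrowed. Numbered references to
\cite{BFSV} are to the arXiv version.

\section{$n$-fold Monoidal Categories and Words}

This section recalls the definitions we need from \cite{BFSV}. The integer $n\ge1$ is fixed
throughout.

\begin{definition}
An {\it $n$-fold monoidal category} has strictly associative product functors
$\Box_1,\dots,\Box_n$ with a common strict unit $0$ and, for $i<j$, natural {\it interchanges}
$$\eta^{ij}_{W,X,Y,Z}:(W\bx jX)\bx i(Y\bx jZ)\longrightarrow(W\bx iY)\bx j(X\bx iZ).$$
The axioms are as follows, with $\eta=\eta^{ij}$.
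\begin{enumerate}
\item[(U)] Units: $\eta_{W,X,Y,Z}$ is an identity if $W=X=0$, or $Y=Z=0$, or $W=Y=0$, or $X=Z=0$.
\item[(I)] Internal associativity:
$$\eta_{U\bx iW,\,V\bx iX,\,Y,\,Z}\circ(\eta_{U,V,W,X}\bx i\id)
=\eta_{U,\,V,\,W\bx iY,\,X\bx iZ}\circ(\id\bx i\eta_{W,X,Y,Z}).$$
\item[(E)] External associativity:
$$(\eta_{U,V,X,Y}\bx j\id)\circ\eta_{U\bx jV,\,W,\,X\bx jY,\,Z}
=(\id\bx j\eta_{V,W,Y,Z})\circ\eta_{U,\,V\bx jW,\,X,\,Y\bx jZ}.$$
\item[(H)] Hexagon: for $i<j<r$,
$$\eta^{jr}\circ(\eta^{ir}\bx j\eta^{ir})\circ\eta^{ij}
=(\eta^{ij}\bx r\eta^{ij})\circ\eta^{ir}\circ(\eta^{jr}\bx i\eta^{jr})$$
on every object
$\bigl((W'\bx rW'')\bx j(X'\bx rX'')\bigr)\bx i\bigl((Y'\bx rY'')\bx j(Z'\bx rZ'')\bigr)$.
\end{enumerate}
\end{definition}

\begin{definition}
Consider the free $n$-fold monoidal category on the {\it letters} $1,\dots,k$. Its objects are
bracketed expressions in the letters, $0$ and the $\Box_i$, modulo the associative and unit laws.
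Its morphisms are built from identities and interchanges by composition and the $\Box_i$,
modulo the laws of an $n$-fold monoidal category. A {\it word} is an object with no repeated
letter. The source and target of a morphism have the same letters with the same multiplicities.
So a morphism of words is built from morphisms of words, and we may argue by induction on its
construction.

For a set $T$ of letters, {\it restriction} $(-)|_T$ is the endofunctor which preserves all the
structure strictly, fixes the letters in $T$, and sends the other letters to $0$. We say that
$a\bx ib$ {\it in} $A$ if $A|_{\{a,b\}}=a\bx ib$, and we then call $i$ the {\it index} of the
pair $\{a,b\}$ in $A$.
\end{definition}

\begin{definition}
For words $A$ and $B$ with the same letters, write $A\le B$ if for each pair $\{a,b\}$ either
$A|_{\{a,b\}}=B|_{\{a,b\}}$ or the index of the pair is strictly smaller in $A$ than in $B$.
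This relation is reflexive and transitive, and it is preserved by restriction and by the $\Box_i$.
\end{definition}

\section{The Two Operads: Statement of Results}

We now describe the operads to be compared and the diagram which links them.

\begin{definition}
$\M_n(k)$ is the full subcategory on the words which contain all of $1,\dots,k$. Relabelling and
substitution of words make $\M_n$ an operad of categories, so the realized nerves $|\M_n(k)|$ form
a topological operad. A {\it Milgram word} is a $\Box_1$-product of $\Box_2$-products of \dots\
of $\Box_n$-products of letters. These words span full subcategories $\J_n(k)\subset\M_n(k)$.
They are closed under relabelling and under deleting letters, that is, they form a
{\it preoperad}.
\end{definition}

\begin{theorem}[Coherence; {\cite[Theorem 3.6]{BFSV}}]\label{coherence}
The relation $\le$ is a partial order on words. There is exactly one morphism $A\to B$ if
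$A\le B$, and there is none otherwise.
\end{theorem}

\begin{definition}\label{def:F}
A {\it little cube} is a product of $n$ closed subintervals of $[0,1]$ of positive length.
The space $\C_n(k)$ consists of the $k$-tuples of little cubes with disjoint interiors, and operad
composition inserts rescaled tuples into cubes \cite{BV,May}. For little cubes $c_a,c_b$ write
$c_a<_ic_b$ if the $i$-th interval of $c_a$ ends no later than that of $c_b$ begins. A family
$c=(c_a)$, indexed by the letters of a word $X$, {\it realizes} $X$ if
$$c_a<_ic_b\quad\mbox{whenever}\quad a\bx ib\mbox{ in }X.$$
Its cubes then have disjoint interiors. Put
$$F(A)=\{c\mid c\mbox{ realizes some word }X\le A\}.$$
On $\M_n(k)$ this is a diagram of closed subspaces of $\C_n(k)$ and inclusions. Their union is the
space $\D_n(k)$ of {\it decomposable} configurations.
\end{definition}

We work with compactly generated spaces. The homotopy colimit of a diagram $E$ on a finite poset
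is the usual one, glued from a piece $E(A_0)\times\Delta^p$ for each chain $A_0<\dots<A_p$.

\begin{theorem}[Main theorem; {\cite[Theorem 3.14]{BFSV}}]\label{main}
The natural maps
$$|\M_n(k)|\longleftarrow\hocolim_{\M_n(k)}F\longrightarrow\colim_{\M_n(k)}F
\longrightarrow\C_n(k),\qquad k\ge0,$$
are homotopy equivalences and form maps of operads. The last is an embedding with image
$\D_n(k)$. The inclusion of preoperads $|\J_n(k)|\subset|\M_n(k)|$ is also a homotopy
equivalence for every $k$.
\end{theorem}

\section{Coherence by Cutting}

In this section we prove Theorem \ref{coherence}, beginning with its easy half.

\begin{lemma}\label{easy}
If $f:A\to B$ is a morphism of words, then $A\le B$. If also $B\le A$, then $f$ is an identity.
\end{lemma}

\begin{proof}
The statement passes to composites and products, so let $f=\eta^{ij}_{W,X,Y,Z}$. The only pairs
which change are those with one letter in each of $W$ and $Z$, or one in each of $X$ and $Y$.
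Their index rises from $i$ to $j$, so $A\le B$. If $B\le A$ there are no such pairs. Then one of
$W,Z$ is $0$ and one of $X,Y$ is $0$, and these are the four cases of (U).
\end{proof}

\begin{definition}
Fix an index $r$ and a set $T$ of letters. On objects and morphisms, let a prime denote
restriction to $T$ and a double prime restriction to its complement. Define a functor $\Phi$ by
$$\Phi X=X'\bx rX'',\qquad\Phi f=f'\bx rf''.$$
A word $X$ is {\it pure} if $X'=0$ or $X''=0$. It is {\it cuttable} if $X\le\Phi X$, that is, if
$X|_{\{a,b\}}\le a\bx rb$ for all letters $a$ of $X'$ and $b$ of $X''$. The factors of a cuttable
word are cuttable, and so is every word below it.
\end{definition}

\begin{lemma}\label{high}
Let $X\bx iY$ be cuttable. If $i=r$, then $X''=0$ or $Y'=0$. If $i>r$, then $X=0$, or $Y=0$, or
$X\bx iY$ is pure.
\end{lemma}

\begin{proof}
Letters $b$ of $X''$ and $a$ of $Y'$ give $b\bx ia\le a\bx rb$, which forces $i<r$. Letters $a$
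of $X'$ and $b$ of $Y''$ give $a\bx ib\le a\bx rb$, which forces $i\le r$.
\end{proof}

The only morphism with target $0$ is the identity. So in each case of Lemma \ref{high} the unit
laws give $\Phi g\bx i\Phi h=\Phi(g\bx ih)$ for all morphisms $g,h$ with targets $X,Y$. We may
therefore define, whenever $X\bx iY$ is cuttable,
$$\lambda^i_{X,Y}:\Phi X\bx i\Phi Y\longrightarrow\Phi(X\bx iY),\qquad
\lambda^i_{X,Y}=\begin{cases}\eta^{ir}_{X',X'',Y',Y''}&\mbox{if }i<r,\\
\id&\mbox{if }i\ge r.\end{cases}$$
These morphisms are natural in $X$ and $Y$, and they satisfy
\begin{equation}\label{assoc}
\lambda^i_{X,0}=\lambda^i_{0,X}=\id,\qquad
\lambda^i_{X\bx iY,Z}\circ(\lambda^i_{X,Y}\bx i\id)
=\lambda^i_{X,Y\bx iZ}\circ(\id\bx i\lambda^i_{Y,Z}).
\end{equation}
For $i<r$ these equations are (U) and (I), and for $i\ge r$ all their terms are identities.

\begin{definition}
The {\it cut} $\kappa_X:X\to\Phi X$ of a cuttable word is the identity if $X$ is $0$ or a letter,
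and is given on products by
\begin{equation}\label{cut}
\kappa_{X\bx iY}=\lambda^i_{X,Y}\circ(\kappa_X\bx i\kappa_Y).
\end{equation}
This is a recursion on bracketed expressions. By (\ref{assoc}) it respects the unit and
associative laws, so $\kappa_X$ depends only on the word $X$. By Lemma \ref{easy},
$\kappa_X=\id$ whenever $X=\Phi X$.
\end{definition}

\begin{proposition}\label{natural}
If $f:A\to B$ is a morphism and $B$ is cuttable, then $A$ is cuttable and
$$\kappa_B\circ f=\Phi f\circ\kappa_A.$$
\end{proposition}

\begin{proof}
$A$ is cuttable because $A\le B$. The equation holds for identities and passes to composites.
It passes to products by (\ref{cut}) and the naturality of $\lambda^i$. So let
$f=\eta^{ij}_{W,X,Y,Z}$, with $B=(W\bx iY)\bx j(X\bx iZ)$.

If $j>r$, apply Lemma \ref{high} to $B$. Either $W=Y=0$ or $X=Z=0$, and $f$ is an identity by
(U); or $A$ and $B$ are pure, so that both cuts are identities and $\Phi f=f$.

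If $j\le r$, expand both cuts twice by (\ref{cut}), and move
$\kappa_W,\kappa_X,\kappa_Y,\kappa_Z$ past $\eta^{ij}$ by naturality. It remains to prove
\begin{equation}\label{hex}
\lambda^j_{W\bx iY,\,X\bx iZ}\circ(\lambda^i_{W,Y}\bx j\lambda^i_{X,Z})\circ
\eta^{ij}_{\Phi W,\Phi X,\Phi Y,\Phi Z}
=\Phi f\circ\lambda^i_{W\bx jX,\,Y\bx jZ}\circ(\lambda^j_{W,X}\bx i\lambda^j_{Y,Z}).
\end{equation}
For $j<r$ this is exactly (H). For $j=r$ every $\lambda^j$ is an identity, and Lemma \ref{high}
gives $W''=Y''=0$ or $X'=Z'=0$. Write $\eta=\eta^{ir}$. In the first case $\lambda^i_{W,Y}$ and
$f''$ are identities by (U), and (\ref{hex}) reads
$$(\id\bx r\eta_{X',X'',Z',Z''})\circ\eta_{W,\,X'\bx rX'',\,Y,\,Z'\bx rZ''}
=(\eta_{W,X',Y,Z'}\bx r\id)\circ\eta_{W\bx rX',\,X'',\,Y\bx rZ',\,Z''}.$$
In the second case $\lambda^i_{X,Z}$ and $f'$ are identities, and it reads
$$(\eta_{W',W'',Y',Y''}\bx r\id)\circ\eta_{W'\bx rW'',\,X,\,Y'\bx rY'',\,Z}
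=(\id\bx r\eta_{W'',X,Y'',Z})\circ\eta_{W',\,W''\bx rX,\,Y',\,Y''\bx rZ}.$$
Both are instances of (E).
\end{proof}

\begin{proof}[Proof of Theorem \ref{coherence}.]
Let $A\le B$. We show by induction on the number of letters that there is exactly one morphism
$A\to B$. With at most one letter, $A=B$ and Lemma \ref{easy} applies. Otherwise write
$B=B_1\bx rB_2$ with both factors nonzero. Use this $r$, and let $T$ be the set of letters of
$B_1$. Then $B=\Phi B$, so $A$ and $B$ are cuttable and $\kappa_B=\id$.

Since $A'\le B_1$ and $A''\le B_2$, there are unique morphisms $g:A'\to B_1$ and $h:A''\to B_2$.
Thus $(g\bx rh)\circ\kappa_A$ is a morphism $A\to B$. By Proposition \ref{natural}, any
$f:A\to B$ satisfies
$$f=(f'\bx rf'')\circ\kappa_A=(g\bx rh)\circ\kappa_A.$$
This completes the induction. The necessity of $A\le B$ and the antisymmetry of $\le$ now follow
from Lemma \ref{easy}.
\end{proof}

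\begin{remark}\label{credit:coherence}
The axioms in \cite{BFSV} are designed to make $\Box_r$ a lax monoidal functor for the products
$\Box_i$ with $i<r$. For those products, (\ref{cut}) is the classical way of iterating the
structure map of such a functor (cf.\ \cite{Ep}). The point here is that on cuttable words this
structure extends, by identities, to all $n$ products. Related coherence theorems for
interchange are proved by Do\v sen and Petri\'c \cite{DP}. An analysis of morphisms into a product
by means of recursively defined transformations also appears, for linearly distributive
categories, in \cite{DRS}.
\end{remark}

\section{Comparison with Little $n$-Cubes}

In this section we prove Theorem \ref{main}. ``Equivalence'' will mean homotopy equivalence. We
use two standard facts (see \cite[Section 4.G and Chapter 0]{Ha}).
\begin{enumerate}
\item[(T1)] A map of diagrams which is an equivalence at each object induces an equivalence of
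homotopy colimits. This applies in particular to double mapping cylinders.
\item[(T2)] If $Y=Y_1\cup Y_2$, the projection to $Y$ from the double mapping cylinder of
$Y_1\leftarrow Y_1\cap Y_2\to Y_2$ is an equivalence in each of two cases: $Y$ is metrizable and
$Y_1,Y_2$ are open; or $Y_1,Y_2$ are closed and $Y_1\cap Y_2\subset Y_1$ is a cofibration.
\end{enumerate}

\begin{definition}
Let $\Conf(k)$ be the space of $k$-tuples of distinct points of $(0,1)^n$. For points, write
$x_a<_ix_b$ if the $i$-th coordinate of $x_a$ is strictly smaller than that of $x_b$. Define
``realizes'' for families of points just as in Definition \ref{def:F}, and put
$$O(A)=\{x\mid x\mbox{ realizes some word }X\le A\}.$$
For $A\in\M_n(k)$ this is an open subset of $\Conf(k)$. The map $z:\C_n(k)\to\Conf(k)$ which
takes the centers of the cubes sends $F(A)$ into $O(A)$.
\end{definition}

\begin{lemma}\label{contractible}
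$F(A)$ and $O(A)$ are contractible for every word $A$.
\end{lemma}

\begin{proof}
The same argument serves for both, and we write it for $F$. With at most one letter the space is
nonempty and convex. Otherwise let $A=A_1\bx iA_2$ with both factors nonzero. For
$0\le t\le\frac12$, let $h_t$ change only the $i$-th coordinates, by $u\mapsto(1-t)u$ on the
members indexed by $A_1$ and by $u\mapsto(1-t)u+t$ on those indexed by $A_2$. This preserves every
relation $c_a<_jc_b$, except possibly when $j=i$, $a$ is in $A_2$ and $b$ is in $A_1$. No word
$X\le A$ requires such a relation, since $a\bx ib\not\le b\bx ia$. So $h_t$ is a homotopy of
self-maps of $F(A)$, starting at the identity. Its end factors as
$$h_{1/2}:F(A)\longrightarrow F(A_1)\times F(A_2)\longrightarrow F(A).$$
The first map takes the two subfamilies. The second puts two families into the two halves of the
unit cube; if they realize $X_1\le A_1$ and $X_2\le A_2$, the result realizes $X_1\bx iX_2\le A$.
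The middle space is contractible by induction, hence so is $F(A)$.
\end{proof}

The advantage of points over cubes is that a configuration of points realizes a least word.

\begin{lemma}\label{cover}
Let $P$ be $\M_n(k)$ or $\J_n(k)$. Then the projection $\hocolim_PO\to\Conf(k)$ is an equivalence.
\end{lemma}

\begin{proof}
Given $x\in\Conf(k)$, group its points by their first coordinate and join the groups by $\Box_1$
in increasing order. Within each group do the same with the second coordinate and $\Box_2$, and
so on. The result is a Milgram word $m(x)$ realized by $x$, in which the index of $\{a,b\}$ is
the first coordinate where $x_a$ and $x_b$ differ. If $x_a<_jx_b$, then either this index is less
than $j$ or $a\bx jb$ in $m(x)$. So $m(x)\le X$ for every word $X$ realized by $x$, and
$$O(A)=\{x\mid m(x)\le A\}.$$
Since $m$ takes its values in $P$, every downward closed $Q\subset P$ has
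$\bigcup_{A\in Q}O(A)=m^{-1}(Q)$.

We show by induction on the size of such a $Q$ that $H_Q=\hocolim_QO\to m^{-1}(Q)$ is an
equivalence. The empty case is trivial. If $Q$ has a greatest element $A$, sliding along simplices
toward the vertex $A$ deforms $H_Q$ onto $O(A)$, and the retraction is our projection. Otherwise
choose a maximal $A\in Q$, and put $Q_1=Q-\{A\}$ and $Q_2=\{X\in Q\mid X\le A\}$. These are smaller
downward closed sets, and every chain of $Q$ lies in one of them. So $H_Q$ is the union of the
closed subspaces $H_{Q_1}$ and $H_{Q_2}$, which meet in $H_{Q_1\cap Q_2}$. The inclusions are
cofibrations, being given by attaching pieces $O(A_0)\times\Delta^p$ along
$O(A_0)\times\partial\Delta^p$. Likewise $m^{-1}(Q)$ is the union of the open sets $m^{-1}(Q_1)$
and $m^{-1}(Q_2)$, which meet in $m^{-1}(Q_1\cap Q_2)$. Now (T2) and (T1) give the inductive step.
\end{proof}

\begin{lemma}\label{centers}
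The map $z:\C_n(k)\to\Conf(k)$ and its restriction to $\D_n(k)$ are equivalences.
\end{lemma}

\begin{proof}
Assume $k\ge1$. For $x\in\Conf(k)$ define $\varepsilon=\varepsilon(x)>0$ by letting
$k\varepsilon$ be the least $\ell^\infty$-distance between two of the points, or from one of them
to the boundary of the unit cube. Any family of cubes with centers $x$ and all sides at most
$\varepsilon$ is decomposable. Indeed, in a subfamily with at least two members, some coordinate
of the centers has range at least $k\varepsilon$. Two consecutive values of that coordinate then
differ by at least $\varepsilon$, and the hyperplane midway between them splits the subfamily in
two without meeting the interior of any of its cubes. Repeating this produces a word which the
family realizes.

Taking all sides equal to $\varepsilon(x)$ thus defines a continuous section
$s:\Conf(k)\to\D_n(k)$ of $z$. To deform the identity to $sz$, keep the centers fixed, and change
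each side length $\ell$ linearly first to $\min(\ell,\varepsilon)$ and then to $\varepsilon$. The
first stage only shrinks cubes, so it preserves both $\C_n(k)$ and $\D_n(k)$. The second stage
takes place in $\D_n(k)$.
\end{proof}

The last lemma is needed only to identify the strict colimit in the statement of the theorem.

\begin{lemma}\label{colimit}
The natural map $\colim_{\M_n(k)}F\to\D_n(k)$ is a homeomorphism.
\end{lemma}

\begin{proof}
The $F(A)$ form a finite closed cover, so $\coprod F(A)\to\D_n(k)$ is a quotient map. We must show
that all copies of a given $c$ are identified in the colimit. Each copy is identified with one
indexed by a word which $c$ realizes. So it suffices to join any two such words $X,Y$ by a zigzag
of inequalities between words realized by $c$.

We use induction on $k$, the case $k\le1$ being trivial. Write $X=X_1\bx iX_2$ and
$Y=Y_1\bx jY_2$ with nonzero factors. Let $W_{st}$ be the restriction of $X$ to the letters common
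to $X_s$ and $Y_t$. Then $c$ realizes
$$\widetilde X=(W_{11}\bx jW_{12})\bx i(W_{21}\bx jW_{22})\quad\mbox{and}\quad
\widetilde Y=(W_{11}\bx iW_{21})\bx j(W_{12}\bx iW_{22}).$$
Induction, applied to one factor at a time, joins $X$ to $\widetilde X$ and $Y$ to $\widetilde Y$.
If $i\ne j$, an interchange makes $\widetilde X$ and $\widetilde Y$ comparable. If $i=j$, letters
$a$ of $W_{12}$ and $b$ of $W_{21}$ would give $c_a<_ic_b<_ic_a$. So one of these two words is
$0$, and $\widetilde X=\widetilde Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
If $c$ realizes $X$ and $d_1,\dots,d_k$ realize $Y_1,\dots,Y_k$, then the operad composite
$c(d_1,\dots,d_k)$ realizes the substituted word $X(Y_1,\dots,Y_k)$. Realization is compatible with
relabelling, the unit cube realizes the word $1$, and substitution preserves $\le$. Hence the
pairs $(A,c)$ with $c\in F(A)$ form a suboperad of $\M_n\times\C_n$ in topological posets, where
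$\C_n(k)$ is ordered by equality. Its realized nerve is $\hocolim F$. Since the realized nerve
preserves finite products, $\hocolim F$ is an operad and its projections to $|\M_n|$ and $\C_n$
are operad maps. The image of the second is the suboperad $\D_n$, which is $\colim F$ by
Lemma \ref{colimit}.

The map $\hocolim F\to\hocolim *=|\M_n(k)|$ is an equivalence by Lemma \ref{contractible} and
(T1). The inclusion $\D_n(k)\subset\C_n(k)$ is one by Lemma \ref{centers}. For the middle map,
taking centers gives a commutative square
$$\begin{array}{ccc}
\hocolim_{\M_n(k)}F&\longrightarrow&\D_n(k)\\[3pt]
\big\downarrow&&\big\downarrow\\[3pt]
\hocolim_{\M_n(k)}O&\longrightarrow&\Conf(k).
\end{array}$$
The left map is an equivalence by Lemma \ref{contractible} and (T1), the bottom map by
Lemma \ref{cover}, and the right map by Lemma \ref{centers}. Hence so is the top map.

Finally, consider the commutative diagram
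$$\begin{array}{ccccc}
|\J_n(k)|&\longleftarrow&\hocolim_{\J_n(k)}O&\longrightarrow&\Conf(k)\\[3pt]
\big\downarrow&&\big\downarrow&&\big\|\\[3pt]
|\M_n(k)|&\longleftarrow&\hocolim_{\M_n(k)}O&\longrightarrow&\Conf(k).
\end{array}$$
Its horizontal maps are equivalences by Lemma \ref{contractible}, (T1) and Lemma \ref{cover}.
Hence so is the inclusion on the left.
\end{proof}

\begin{remark}
The maps in Theorem \ref{main} are even $\Sigma_k$-equivariant equivalences. By the equivariant
Whitehead theorem it is enough that each space have the equivariant homotopy type of a free
$\Sigma_k$-CW complex. This holds for the two nerves and for the manifold $\Conf(k)$. It holds for
$\C_n(k)$ and $\D_n(k)$ because the proof of Lemma \ref{centers} is equivariant. It holds for
$\hocolim F$ because $\Sigma_k$ permutes the pieces $F(A_0)\times\Delta^p$ freely, so that the
equivalence with $|\M_n(k)|$ can be glued together one orbit of pieces at a time.
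\end{remark}

\begin{remark}\label{credit:cubes}
The diagram $F$ and the operad structure on its homotopy colimit come from \cite{BFSV}, whose
authors were inspired by Berger's cellular operads \cite{Be}. The homotopy in Lemma
\ref{contractible} is a simplified form of the one in \cite[Lemma 6.6]{BFSV}. Decomposable cubes
were studied by Dunn \cite{Du}, and the shrinking in Lemma \ref{centers} follows
\cite[Section 6]{BFSV}. The four blocks in Lemma \ref{colimit} also occur there. The word $m(x)$
records the Fox--Neuwirth cell of $x$ \cite{FN}. Ayala and Hepworth \cite{AH} used it, with closed
cells, to find the homotopy type of $\J_n(k)$. Lemma \ref{cover} is an elementary version of the
open cover argument in \cite[Section 3]{BM}. What we add is the map of diagrams $F\to O$, which
lets that argument take the place of a cofibrancy property of $F$.
\end{remark}

\begin{example}
We illustrate the failure found by Schlichtkrull \cite{Sch}, to show why the proof of Lemma
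\ref{cover} cannot be applied to $F$ itself. In $[0,7]^2$, rescaled to the unit square, take
$$c_1=[0,2]\times[1,2],\quad c_2=[3,6]\times[0,1],\quad
c_3=[1,4]\times[2,3],\quad c_4=[5,7]\times[2,3].$$
This family realizes both $A=2\bx2((1\bx23)\bx14)$ and $B=(1\bx12)\bx2(3\bx14)$. Suppose it realized
a word $X$ below both. The pairs $\{2,1\}$, $\{1,4\}$, $\{4,3\}$ would have index $1$ in $X$. The pairs
$\{1,3\}$, $\{3,2\}$, $\{2,4\}$ overlap horizontally and would have index $2$. Each list is a path
through all four letters, so a factorization $X=X_1\bx iX_2$ with nonzero factors would separate
a pair of each kind, which is impossible. Thus $F(A)\cap F(B)$ is larger than the union of the
$F(X)$ with $X\le A,B$, contrary to \cite[Lemma 6.7]{BFSV}. Theorem \ref{main} shows that the
chain of equivalences deduced from that lemma is nevertheless correct as stated.
\end{example}

\end{document}
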